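\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Generic piecewise expanding maps have stable attractors of finite type: Application to invariant unions of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We describe the ergodic components of typical piecewise expanding maps on a given partition into polytopes, in any dimension and for any expansion rate. For an open, dense and prevalent set of maps with $C^r$ branches, $2\leq r\leq\infty$, each component is an attractor that absorbs a neighbourhood in finite time and is bounded by finitely many images of the discontinuity set. Its density is bounded away from zero. The number of components and their mixing periods are locally constant. The proof rests on a $C^r$ connecting lemma for pseudo-orbits. This lemma provides directions of perturbation along which the exceptional maps form a set of Hausdorff dimension zero.

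The results apply to a question of Fernandez and S\'elley: can the ergodic components of the maps $a\Id+B$ be isolated by invariant unions of polytopes? Above an explicit threshold on the slope, the components are themselves such unions, except for a set of slopes of dimension zero. In general the answer is negative. We construct a map of the square that breaks the inversion symmetry and has no non-trivial invariant union of polytopes.
\end{abstract}

\section{Introduction}
This work is motivated by two questions about a piecewise expanding map of $\R^d$. The first is whether its {\bf Lebesgue ergodic components}, the sets that carry its ergodic absolutely continuous invariant probability measures ({\bf acim}), can be described by a finite amount of geometric data. The second is whether ergodicity, or its failure, survives small perturbations of the map.

Both questions arise for expanding globally coupled maps. In these systems, loss of ergodicity has been proved by exhibiting an invariant union of polytopes ({\bf IUP}) that is disjoint from its image under a symmetry ({\bf AsIUP}). Such sets were found by hand in \cite{F14,SB16,S18} and by computer in \cite{F20}; see \cite{FV22} for related models in arbitrary dimension. Fernandez and S\'elley \cite{FS20} developed a systematic way to construct them for the maps $a\Id+B$, where $a>1$ and $B$ is piecewise constant. They identified the existence of non-trivial IUP for arbitrary maps of this form as the main theoretical problem left open, and asked whether IUP approximate the ergodic components arbitrarily well.

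In dimension one the picture is complete. Every component is a finite union of intervals \cite{LY78}, on which the density is bounded away from zero \cite{K78}. Del Magno, Lopes Dias, Duarte and Gaiv\~ao \cite{DLDG} proved that, generically, the number of components and their mixing periods are locally constant. Their theorem is the closest antecedent of ours.

In higher dimension, a piecewise $C^r$ expanding map can have no acim, or infinitely many \cite{T00,B01}. There are finitely many when the expansion dominates the complexity of the discontinuities \cite{Sa00}, for generic maps \cite{C02}, and for all piecewise affine maps \cite{T01}. These results leave open the shape of the components, whether they touch each other, and whether they persist. The difficulty is that the discontinuity set is no longer finite. A continuum of orbits issues from it, and they cannot be controlled one at a time. Generic descriptions of attractors in any dimension are known for piecewise contractions \cite{JL24,GP24}, but there the attractors are periodic orbits that avoid the discontinuities.

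The purpose of this paper is to answer both questions for typical maps in every dimension. Theorem \ref{GENERIC} states that, for an open, dense and prevalent set of piecewise $C^r$ expanding maps, the components are separated attractors of {\bf finite type}, and that their number and periods are locally constant. The theorem also holds within classes of symmetric maps. For the maps $a\Id+B$, Theorem \ref{AFFINE} gives the same conclusion for all slopes above an explicit threshold, except for a closed set of dimension zero. The components are then IUP. Theorem \ref{EXAMPLE} shows that exceptions occur, and that they can have no non-trivial IUP at all.

The approach consists in perturbing the map so that all its orbits move away from the discontinuities at once. This produces one-parameter families, called {\bf unfoldings}, in which the pseudo-orbits of each map are shadowed by true orbits of the later ones. A counting argument shows that, at almost all parameters, no invariant measure accumulates too fast on the discontinuities. An orbit that remained forever on the edge of a component would then force that component to jump, and jumps occur only countably often.

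Several ingredients have precedents. The use of pseudo-orbits to build trapping regions is due to Conley \cite{Co78}, and its combination with a connecting lemma follows the $C^1$ theory of Bonatti and Crovisier \cite{BC04}. One-sided perturbations are classical for circle maps, and give a $C^r$ closing lemma along a one-dimensional centre bundle \cite{GS22}. The entropy comparison is in the spirit of Buzzi's boundary entropy criterion \cite{B97}. Lemma \ref{TRANSV} is a variant of Cowieson's generic bound on complexity \cite{C02}.

Section \ref{S-PRINC} contains the definitions and the theory of unfoldings. Section \ref{S-APPL} presents its consequences for smooth and for affine maps, and the counterexample. Section \ref{S-CONCL} discusses what remains open. The remaining proofs are in the Appendices.

\section{Attractors of finite type: principles and construction}\label{S-PRINC}
This section defines stability, reduces it to a property of pseudo-orbits, and establishes that property along unfoldings.

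\subsection{Dynamics, finite type and stability}
\subsubsection{Maps, chains and paths}
Fix any norm on $\R^d$ and denote its open balls by $\B(x,s)$. Let $\{A_\omega\}_{\omega\in\A}$ be a finite collection of disjoint, bounded, open, convex polytopes ({\bf atoms}). Let $M$ be the union of their closures and $S$ the union of their boundaries. Choose points $o_\omega$ and radii $0<\rho\leq R$ such that
\[
\B(o_\omega,\rho)\subset A_\omega\subset\B(o_\omega,R)\quad\text{for all }\omega\in\A.
\]
Throughout, open sets are open in $\R^d$.

For $\lambda>1$, let $\E_\lambda$ be the set of collections $F=(f_\omega)_{\omega\in\A}$ of continuous {\bf branches} $f_\omega:\overline{A_\omega}\to\mathrm{int}\,M$ such that $|f_\omega(x)-f_\omega(y)|\geq\lambda|x-y|$. We endow it with the uniform distance. The largest admissible $\lambda$ is the {\bf expansion rate} of $F$. The map $F$ equals $f_\omega$ on $A_\omega$ and is undefined on $S$. For $W\subset M$, let
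\[
F(W)=\bigcup_\omega f_\omega(W\cap A_\omega),\qquad \overline F(W)=\bigcup_\omega f_\omega(W\cap\overline{A_\omega}),\qquad \Orb_F^m(W)=\bigcup_{k=0}^mF^k(W),
\]
and $\Orb_F(W)=\bigcup_m\Orb_F^m(W)$. By invariance of domain, $F$ sends open sets to open sets, and
\begin{equation}
\B(x,s)\subset A_\omega\quad\Longrightarrow\quad f_\omega(\B(x,s))\supset\B(f_\omega(x),\lambda s).
\label{BALL}
\end{equation}
The same holds for closed balls.

Let $Z$ be the compact space of pairs $z=(x,\omega)$ with $x\in\overline{A_\omega}$. The {\bf depth} of $z$ is $\Delta(z)=\mathrm{dist}(x,\partial A_\omega)$, and $z$ is a {\bf hit} if $\Delta(z)=0$. A {\bf $\delta$-chain} is a finite or infinite sequence $z_k=(x_k,\omega_k)$ in $Z$ such that $|f_{\omega_k}(x_k)-x_{k+1}|\leq\delta$. Its {\bf itinerary} is $(\omega_k)$. A $0$-chain is a {\bf path}, and a path without hits is an {\bf orbit}. Every finite path extends to an infinite one.

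Three elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] If $F_j\to F$ and $\delta_j\to0$, any sequence of $\delta_j$-chains of $F_j$ has a subsequence that converges termwise to a path of $F$.
\item[(F2)] If $(z_k)$ is an orbit and $\B(x_0,s)\subset W$, then $F^N(W)$ contains the ball with centre $x_N$ and radius $\min\{\lambda^Ns,\ \min_{1\leq n\leq N}\lambda^n\Delta(z_{N-n})\}$.
\item[(F3)] If $W$ is open and $y\in F^N(W)$, there is $s>0$ such that $\B(y,s)\subset (F')^N(W)$ for all $F'\in\E_\lambda$ within distance $(\lambda-1)s$ of $F$.
\end{itemize}
The first is compactness. The other two follow from \eqref{BALL} by induction on $N$.

Let $h_n(F)$ be the largest number of hits among $n$ consecutive terms of a path. This sequence is subadditive. By (F1), for every $n$ there is $\gamma>0$ such that
\begin{equation}
\text{among $n$ consecutive terms of a $\gamma$-chain, at most $h_n(F)$ have depth $\leq\gamma$.}
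\label{NEARHITS}
\end{equation}
Let $J$ be the number of hyperplanes that support facets of atoms, and let $\Theta=2^J$. A map $F$ is {\bf sparse} in $\E_\lambda$ if $\Theta^{h_n(F)}<\lambda^n$ for some $n$. By \eqref{NEARHITS}, this is an open condition.

\begin{Lem}
If $F$ is sparse in $\E_\lambda$, there is $s_\ast>0$ with the following property. For every $F'\in\E_\lambda$ close to $F$ and every non-empty open $W\subset M$, the set $(F')^k(W)$ contains a ball of radius $s_\ast$ for all large $k$.
\label{GROWTH}
\end{Lem}
\noindent{\sl Proof.} Choose $n$ such that $\theta:=\lambda^n\Theta^{-h_n(F)}>1$, and $\gamma$ as in \eqref{NEARHITS}. Let $F'$ be within $\gamma/2$ of $F$. We construct balls $D_k\subset (F')^k(W)$ of radii $s_k\leq\gamma/2$, starting from any small ball in $W$.

If $D_k$ lies in an atom, let $D_k'=D_k$. Otherwise $D_k$ meets $S$. Any ball contains a ball of half the radius that misses a given hyperplane, so $D_k$ contains a ball $D_k'$ of radius $s_k/\Theta$ that lies in an atom. In both cases, let $x_k$ and $s_k'$ be the centre and radius of $D_k'$, and put $D_{k+1}=\B(F'(x_k),\min\{\lambda s_k',\gamma/2\})$.

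The $x_k$ form a $\gamma$-chain of $F$, whose depth is at most $\gamma$ whenever $D_k'\neq D_k$. Hence $s_{k+n}\geq\min\{\theta s_k,s_\ast\}$, where $s_\ast=\Theta^{-n}\gamma/2$. \hfill$\Box$

\subsubsection{Maps of finite type and their ergodic components}
A {\bf trapping region} is a non-empty open set $U\subset M$ such that $\overline F(\overline U)\subset U$. It remains one for all nearby maps. The map $F$ is of {\bf finite type} if it has trapping regions $U_1,\dots,U_q$ with disjoint closures such that, for some $n$,
\begin{itemize}
\item[(a)] the open sets $\Omega_i:=F^n(U_i)$ ({\bf attractors}) satisfy $F(\Omega_i)=\Omega_i$;
\item[(b)] for every non-empty open $W\subset M$, there are $i$ and $m$ such that $\Omega_i\subset\Orb_F^m(W)$.
\end{itemize}

\begin{Claim}
For a map of finite type, $\partial\Omega_i\subset\bigcup_{k=1}^n\overline F^k(S)$. If the branches are affine, $\Omega_i$ is a finite union of open convex polytopes, hence an IUP.
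\label{SHAPE}
\end{Claim}
\noindent{\sl Proof.} Since $\Omega_i=F^{n+1}(U_i)$, every $y\in\partial\Omega_i$ is the endpoint $x_{n+1}$ of a path with $x_0\in\overline{U_i}$, and then $x_1\in U_i$. As $y\notin F^n(U_i)$, one of $x_1,\dots,x_n$ lies in $S$. For the second assertion, (a) and (b) give $\Omega_i=\Orb_F^m(W)$, where $W$ is an open cube in $\Omega_i$ and $m$ is large. \hfill$\Box$
\medskip

An ergodic acim has {\bf period} $p$ if it is the average of $p$ mutually singular probability measures that are cyclically permuted by $F$ and are mixing for $F^p$. The next statement is deduced from Saussol's theorem in Appendix \ref{A-ERG}.

\begin{Pro}
Assume that $F$ has $C^2$ branches, is sparse and is of finite type. Then $F$ has exactly $q$ ergodic acim $\mu_1,\dots,\mu_q$, with finite periods $p_1,\dots,p_q$. The density of $\mu_i$ vanishes outside $\Omega_i$ and lies between two positive constants on $\Omega_i$. Lebesgue almost every orbit enters one of the $\Omega_i$.
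\label{ERGODIC}
\end{Pro}

A map $F$ with $C^2$ branches is {\bf stable} if, for some $\lambda>1$ smaller than its expansion rate, it has a neighbourhood in $\E_\lambda$ in which
\begin{itemize}
\item all maps are sparse and of finite type, with the same trapping regions $U_1,\dots,U_q$;
\item all maps with $C^2$ branches have the same periods $p_1,\dots,p_q$.
\end{itemize}
The atoms being convex, the expansion rate is continuous in the $C^1$ topology. Hence stability is a $C^1$-open property.

\subsubsection{A criterion for finite type}
Let $\Rc(x)$ be the set of points that can be reached from $x$, for every $\delta>0$, by a $\delta$-chain with at least one step. The map $F$ has the {\bf capture property} if, for every open $W\subset M$ and every $x\in W$, every infinite path that starts in $\Rc(x)$ visits $\Orb_F(W)$.

\begin{Pro}
If $F$ is sparse in $\E_\lambda$ and has the capture property, then all maps in a neighbourhood of $F$ in $\E_\lambda$ are of finite type, with the same trapping regions.
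\label{CRITERION}
\end{Pro}
The proof is given in Appendix \ref{A-CRIT}.

\subsection{Unfoldings and the connecting lemma}
A family $(F_t)_{t\in I}$ in $\E_\lambda$, indexed by a bounded open interval, is an {\bf unfolding} if there are $c,C>0$ with the following property. Whenever $t<t+\tau$ lie in $I$ and $(z_k)_{k\geq0}$ is a $c\tau$-chain of $F_t$, there is an orbit $(z_k')_{k\geq0}$ of $F_{t+\tau}$ with the same itinerary such that
\begin{equation}
|x_k'-x_k|\leq C\tau\quad\text{and}\quad\Delta(z_k')\geq c\tau\quad\text{for all }k\geq0.
\label{SHADOW}
\end{equation}

To construct unfoldings, we shall push each point of a chain towards the centre of its atom. Correcting the error so created displaces the earlier points, possibly outwards. The push at a hit must therefore dominate the effect of all later ones. Accordingly, a {\bf $\lambda$-weight} for $F$ is a continuous function $\varphi:Z\to[0,\infty)$ such that
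\begin{equation}
\rho\,\varphi(z_0)>R\sum_{k\geq1}\lambda^{-k}\varphi(z_k)\quad\text{for every infinite path that starts with a hit.}
\label{WEIGHT}
\end{equation}

\begin{Lem}[Connecting lemma]
Let $F^0=(f^0_\omega)$ have $C^1$ branches, expansion rate larger than $\lambda$, and a $\lambda$-weight $\varphi$. There is $\epsilon>0$ such that the following holds for every collection $\beta=(\beta_\omega)$ of $C^1$ maps with
\begin{equation}
\left|\beta_\omega(x)-\varphi(x,\omega)\,Df^0_\omega(x)(x-o_\omega)\right|\leq\epsilon\quad\text{on }Z.
\label{BETA}
\end{equation}
There are a $C^1$ neighbourhood $\V$ of $F^0$ and $\tau_0>0$ such that every family $(F+t\beta)_{t\in I}$ that is contained in $\V$ and has $|I|\leq\tau_0$ is an unfolding.
\label{CONNECT}
\end{Lem}
\noindent{\sl Proof.} By (F1) and \eqref{WEIGHT}, there is $\gamma>0$ such that every infinite $\gamma$-chain of $F^0$ with $\Delta(z_0)\leq\gamma$ satisfies
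\begin{equation}
\rho\,\varphi(z_0)\geq\gamma+R\sum_{k\geq1}\lambda^{-k}\varphi(z_k).
\label{MARGIN}
\end{equation}
Put $\epsilon=(\lambda-1)\gamma/6$ and let $\beta$ satisfy \eqref{BETA}. If $\V$ and $\tau_0$ are small, then for $F\in\V$ and $0<\tau\leq\tau_0$ we have $F+\tau\beta\in\E_\lambda$ and $\tau\varphi\leq\frac12$, and every $\epsilon\tau$-chain of $F$ is a $\gamma$-chain of $F^0$. By \eqref{BETA} and the uniform continuity of $Df^0_\omega$ and $\beta_\omega$, we may also assume that
\[
\left|(f_\omega+\tau\beta_\omega)\big(x-\tau\varphi(x,\omega)(x-o_\omega)\big)-f_\omega(x)\right|\leq2\epsilon\tau\quad\text{on }Z.
\]

Given an $\epsilon\tau$-chain $(z_k)$ of $F$, write $\varphi_k=\varphi(z_k)$ and define
\[
y_k=x_k-\tau\varphi_k(x_k-o_{\omega_k}),\qquad
s_k=\tau\sum_{j\geq1}\lambda^{-j}(3\epsilon+R\varphi_{k+j})=\frac{\gamma\tau}2+\tau R\sum_{j\geq1}\lambda^{-j}\varphi_{k+j}.
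\]
Then
\begin{equation}
\left|(f_{\omega_k}+\tau\beta_{\omega_k})(y_k)-y_{k+1}\right|\leq\tau(3\epsilon+R\varphi_{k+1})=\lambda s_k-s_{k+1}.
\label{ERROR}
\end{equation}
The distance to the boundary is concave on a convex set, so
\[
\Delta(y_k,\omega_k)\geq(1-\tau\varphi_k)\Delta(z_k)+\tau\rho\varphi_k.
\]
If $\Delta(z_k)\leq\gamma$, this is at least $s_k+\gamma\tau/2$ by \eqref{MARGIN}. Otherwise it is at least $\gamma/2$, which exceeds $s_k+\gamma\tau/2$ when $\tau_0$ is small.

Thus the closed ball with centre $y_k$ and radius $s_k$ lies in $A_{\omega_k}$, at distance at least $\gamma\tau/2$ from the boundary. By \eqref{BALL} and \eqref{ERROR}, its image under $F+\tau\beta$ contains the next ball. By compactness, some orbit of $F+\tau\beta$ passes through all these balls. This gives \eqref{SHADOW} with $c=\min\{\epsilon,\gamma/2\}$ and $C=\frac\gamma2+\frac{\lambda}{\lambda-1}R\max\varphi$. \hfill$\Box$

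\subsection{Stability along unfoldings}
\begin{Thm}
In an unfolding $(F_t)_{t\in I}$ of maps with $C^2$ branches, $F_t$ is stable for all $t$ outside a set of Hausdorff dimension zero.
\label{UNFOLD}
\end{Thm}
\noindent{\sl Proof.} The proof has four steps.
\medskip

\noindent{\bf Critical words are rare.} Call $w\in\A^n$ {\sl critical at $t$} if it is the itinerary of a path $z_0,\dots,z_{n-1}$ of $F_t$ with $\Delta(z_0)\leq\lambda^{-n}$. Let $\mathcal C_n(t)$ be the set of these words.

Suppose that $w$ is critical at $t$ and at $t+\tau$, with $\tau>0$. By \eqref{SHADOW}, some orbit of $F_{t+\tau}$ follows $w$ and starts at depth at least $c\tau$. Two paths of one map that follow $w$ start within $\lambda^{-n}\,\mathrm{diam}\,M$ of each other. Hence
\begin{equation}
\tau\leq C_1\lambda^{-n},\quad\text{where }C_1=(1+\mathrm{diam}\,M)/c.
\label{SHORT}
\end{equation}

Let $\Pi$ be the countable set of stationary Markov measures on $\A^\Z$, of any finite order, with positive rational transition probabilities. For $\pi\in\Pi$ and $\kappa>0$, consider the parameters $t$ at which the inequality
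\begin{equation}
\sum_{w\in\mathcal C_n(t)}\pi[w]\leq e^{-\kappa n}
\label{RARE}
\end{equation}
fails, where $[w]$ is the cylinder of $w$. By \eqref{SHORT}, parameters more than $C_1\lambda^{-n}$ apart have disjoint sets $\mathcal C_n$. So the parameters at which \eqref{RARE} fails are covered by at most $e^{\kappa n}$ intervals of length $2C_1\lambda^{-n}$.

Let $E_\kappa$ be the set of $t$ such that, for some $\pi\in\Pi$, \eqref{RARE} fails for infinitely many $n$. The covers above show that its dimension is at most $\kappa/\log\lambda$. Therefore $E=\bigcap_{\kappa>0}E_\kappa$ has dimension zero.
\medskip

\noindent{\bf Invariant measures keep away from the discontinuities.} Fix $t\notin E$, and $\kappa$ such that $t\notin E_\kappa$. Let $\nu$ be any ergodic shift-invariant probability measure on the compact space of two-sided paths $(z_k)_{k\in\Z}$ of $F_t$. We claim that
\begin{equation}
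\inf_{n\geq1}\lambda^n\Delta(z_{-n})>0\quad\text{$\nu$-almost surely.}
\label{PAST}
\end{equation}

Let $H$ be the entropy of the itinerary process, and let $w_n=\omega_{-n}\cdots\omega_{-1}$. By the Shannon--McMillan--Breiman theorem, $-\frac1n\log\nu[w_n]\to H$ almost surely. Choose $\pi\in\Pi$ of large order, with transition probabilities close to the corresponding conditional probabilities of $\nu$. By the ergodic theorem, $-\frac1n\log\pi[w_n]$ then converges almost surely to a constant smaller than $H+\kappa/2$. So almost surely
\[
\nu[w_n]\leq e^{\kappa n/2}\pi[w_n]\quad\text{for all large }n.
\]
For large $n$, \eqref{RARE} shows that the critical words that satisfy this inequality have total $\nu$-measure at most $e^{-\kappa n/2}$. By the Borel--Cantelli lemma, almost surely $\Delta(z_{-n})>\lambda^{-n}$ for all large $n$. By Poincar\'e recurrence, almost every path then has no hit at all. This proves \eqref{PAST}.

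It follows that $h_n(F_t)=o(n)$. Otherwise, a limit of empirical measures of paths would give positive mass to the closed set $\{\Delta(z_0)=0\}$, and the natural extension of one of its ergodic components would contradict \eqref{PAST}. In particular, $F_t$ is sparse in $\E_{\lambda'}$ for every $\lambda'\in(1,\lambda]$.
\medskip

\noindent{\bf The capture property holds away from jumps.} Fix a countable basis of balls. Call $t$ a {\sl jump} if, for two balls $D,D'$ of this basis, the inclusion $D'\subset\Orb_{F_u}(D)$ fails at $u=t$ and holds for all $u$ in some interval $(t,t+\tau_1)$. For given $D,D'$, the intervals attached to distinct jumps are disjoint. So there are countably many jumps. Assume that $t\notin E$ is not one of them.

Let $W\subset M$ be open, let $x\in W$, and consider an infinite path of $F_t$ that starts in $\Rc(x)$. Its $\omega$-limit set in the space of paths carries an ergodic measure. Applying \eqref{PAST} to the natural extension, we obtain a two-sided path $(\hat z_k)$ such that
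\[
\eta:=\inf_{n\geq1}\lambda^n\Delta(\hat z_{-n})>0
\]
and every $\hat x_k$ is an accumulation point of the given path. In particular, $\hat x_k\in\Rc(x)$.

Choose a basis ball $D$ and $s>0$ with $\B(x,2s)\subset D\subset W$. Let $\tau>0$ be small, with $C\tau\leq s$, and choose $m$ such that $\lambda^m\min\{c\tau,s\}\geq\eta$. Take a $c\tau$-chain from $x$ to $\hat x_{-m}$ and continue it along $\hat z_{-m},\hat z_{-m+1},\dots$. Let $N>m$ be the index of $\hat z_0$ in this chain, and let $(z_k')$ be the orbit of $F_{t+\tau}$ given by \eqref{SHADOW}. For $1\leq n\leq m$,
\[
\Delta(z'_{N-n})\geq\max\{c\tau,\ \Delta(\hat z_{-n})-C\tau\}\geq c_1\Delta(\hat z_{-n}),\quad\text{where }c_1=\tfrac c{c+C}.
\]
For $m<n\leq N$, we have $\lambda^n\Delta(z'_{N-n})\geq\lambda^mc\tau\geq\eta$. Since $\B(x_0',s)\subset D$, (F2) yields
\[
\Orb_{F_{t+\tau}}(D)\supset\B(x_N',c_1\eta)\supset\B(\hat x_0,c_1\eta-C\tau).
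\]

This radius does not tend to zero with $\tau$. So some basis ball $D'\ni\hat x_0$ lies in $\Orb_{F_{t+\tau}}(D)$ for all small $\tau>0$. As $t$ is not a jump, $D'\subset\Orb_{F_t}(D)$. The given path accumulates on $\hat x_0$, hence visits $\Orb_{F_t}(W)$. Thus $F_t$ has the capture property, and Proposition \ref{CRITERION} applies in $\E_{\lambda'}$, for any fixed $\lambda'\in(1,\lambda)$.
\medskip

\noindent{\bf Periods.} For $p\geq1$, identify $M\times\Z/p\Z$ with $p$ distant translates of $M$, and let $F^{(p)}(x,j)=(F(x),j+1)$. The family $(F_t^{(p)})$ is again an unfolding. After removing countably many further sets of dimension zero, we may assume that Proposition \ref{CRITERION} applies to $F_t^{(p)}$ for every $p$.

Let $F'$ be close to $F_t$ in $\E_{\lambda'}$, with $C^2$ branches and periods $p_i'$. Each cyclic part of an ergodic acim has positive density on some ball (Theorem \ref{SAUSSOL} below). By Lemma \ref{GROWTH}, each has positive density on a ball of radius $s_\ast$. These balls are disjoint, so $p_i'\leq P$ for an integer $P$ independent of $F'$.

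Take $p=P!$. The ergodic acim of $(F')^{(p)}$ correspond to those of $(F')^p$, so exactly $p_i'$ of them live in $U_i\times\Z/p\Z$. For $F'$ close enough to $F_t$, the map $(F')^{(p)}$ is sparse and of finite type, with fixed trapping regions $\hat U_j$. Each $\hat U_j$ carries one ergodic acim. By (b), this acim lives in $U_i\times\Z/p\Z$ if and only if $\hat U_j$ meets that set. Hence $p_i'$ does not depend on $F'$. \hfill$\Box$

\section{Application to generic maps and to piecewise affine maps}\label{S-APPL}
By Lemma \ref{CONNECT} and Theorem \ref{UNFOLD}, stable maps abound near any map that has a weight. This section treats two classes in which weights exist, and then shows that the exceptional set can be non-empty.

\subsection{Generic piecewise smooth maps}
{\bf Definitions:} Let $G$ be a finite group of affine isometries that permutes the atoms freely. The main examples are the trivial group and the group generated by the inversion $\Sigma=1-\Id$ of the unit cube, with the partitions of \cite{FS20}. Place the origin at a fixed point of $G$.

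For $2\leq r\leq\infty$, let $\mathcal X^r_G$ be the vector space of collections of $C^r$ maps $f_\omega:\overline{A_\omega}\to\R^d$ such that $f_{g\omega}\circ g=g\circ f_\omega$ for all $g\in G$, with the $C^r$ topology. The expanding maps form an open subset $\E^r_G=\mathcal X^r_G\cap\bigcup_{\lambda>1}\E_\lambda$.

A Borel subset of $\mathcal X^r_G$ is {\bf shy} if some compactly supported probability measure vanishes on all its translates. Shy sets have empty interior, and a countable union of shy sets is shy \cite{HSY92}. A subset of $\E^r_G$ is {\bf prevalent} if its complement in $\E^r_G$ is shy.

\begin{Thm}
For every $d\geq1$ and $2\leq r\leq\infty$, the stable maps form an open, dense and prevalent subset of $\E^r_G$.

Moreover, every map outside a shy set has a neighbourhood $\V$ and a polynomial direction $\beta\in\mathcal X^r_G$ such that every line parallel to $\beta$ meets the non-stable maps of $\V$ in a set of Hausdorff dimension zero.
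\label{GENERIC}
\end{Thm}
The proof is given in Appendix \ref{A-GEN}. No lower bound is imposed on the expansion rate.
\medskip

\noindent{\bf Consequences for ergodicity and symmetry breaking:} An open and dense set of maps are either stably ergodic or stably non-ergodic, and those with a unique, mixing acim are stably mixing. In the non-ergodic case the components lie in disjoint trapping regions, so small bounded noise cannot connect them either. The group $G$ permutes the sets $\overline{\Omega_i}$. Therefore, whenever an ergodic acim of a stable map breaks a symmetry, its support is at positive distance from its symmetric image.

\subsection{Piecewise affine maps}
For affine branches, the unfolding can be performed within the finite-dimensional family itself, provided that the slope is large enough.

\begin{Thm}
Let $L_\omega$ be linear maps such that $|L_\omega v|\geq|v|$ for all $v$, let $b_\omega\in\R^d$, and let
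\[
F_a(x)=aL_\omega(x-o_\omega)+b_\omega\quad\text{on }A_\omega.
\]
Let $I$ be the set of $a>1+R/\rho$ for which the branches take values in $\mathrm{int}\,M$. Then $F_a$ is stable for all $a\in I$ outside a relatively closed set of Hausdorff dimension zero. For these slopes, the Lebesgue ergodic components are IUP with disjoint closures.
\label{AFFINE}
\end{Thm}
\noindent{\sl Proof.} Let $a_0\in I$ and $\lambda\in(1+R/\rho,a_0)$. Then $\rho>R/(\lambda-1)$, so the constant $\varphi=1/a_0$ is a $\lambda$-weight for $F_{a_0}$. The left side of \eqref{BETA} vanishes for $\beta_\omega(x)=L_\omega(x-o_\omega)$. Hence $(F_a)$ is an unfolding near $a_0$. Apply Theorem \ref{UNFOLD}, Claim \ref{SHAPE} and Proposition \ref{ERGODIC}. \hfill$\Box$
\medskip

\noindent{\bf The maps $a\Id+B$:} Take $L_\omega=\Id$. For a grid of equal cubes and the supremum norm, the condition on the slope is $a>2$ in every dimension. By Fubini's theorem, the stable maps form an open set of full measure among the admissible pairs $(a,B)$ with $a>1+R/\rho$. They have the following properties.
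\begin{itemize}
\item If the map commutes with $\Sigma$, every asymmetric component is an AsIUP.
\item All faces of the components are parallel to faces of atoms, by Claim \ref{SHAPE}. So the canonical coefficient matrix of \cite{FS20} suffices once the number of polytopes is left free.
\item For any open polytope $W\subset U_i$, the sequence $\Orb_F^m(W)$ is eventually constant, by (a) and (b). So the construction of an IUP by forward iteration, as in \cite{F20}, terminates.
\end{itemize}

For arbitrary slopes, the same geometry is obtained after subdividing the atoms.
\begin{Cor}
Let $\lambda>1$. Every map of $\E_\lambda$ with affine branches is a limit, in the Lipschitz norm on each atom, of maps of finite type whose branches are continuous and piecewise affine. The closures of their attractors are disjoint IUP.
\end{Cor}
\noindent{\sl Proof.} Approximate the map by a stable one, using Theorem \ref{GENERIC}. Extend the branches of the latter smoothly, and interpolate them linearly on a fine regular triangulation of $\R^d$. The interpolants converge in the Lipschitz norm, so they are eventually of finite type. By Claim \ref{SHAPE}, the boundaries of their attractors lie in finitely many hyperplanes. \hfill$\Box$

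\subsection{Loss of ergodicity without IUP}
{\bf Definitions:} Let $M=[0,1]^2$ and $\Sigma=1-\Id$. The atoms are the open squares of the grid of mesh $\frac1{18}$. They are grouped into 36 {\bf cells} $C_e=\frac16\left(e+(0,1)^2\right)$, where $e=(i,j)\in\{0,\dots,5\}^2$. The indices split into
\[
\mathcal I=\{(0,5),(1,3),(4,2),(5,0)\},\qquad \mathcal I^+=\{i\geq1,j\geq4\}\cup\{i\geq2,j\geq3\}\cup\{i=5,j\geq1\}
\]
and $\mathcal I^-=(5,5)-\mathcal I^+$, which have 4, 16 and 16 elements. Consider the $\Sigma$-invariant Cantor set
\[
\Gamma=\Big\{\sum_{k\geq1}6^{-k}e_k\ :\ e_k\in\mathcal I\Big\}.
\]
Choose $v\in\Gamma$ with first digit $(1,3)$, whose digit sequence contains every finite word over $\mathcal I$. Define $F=6\Id+B$ as follows.
\begin{itemize}
\item On the atoms in $C_e$ with $e\in\mathcal I$, let $F(x)=6x-e$.
\item The atom $(\frac{17}{18},1)^2$ is mapped onto $Q_v=v+(0,\frac13)^2$. Every other atom in a cell indexed by $\mathcal I^+$ is mapped onto $Q=(\frac23,1)^2$.
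\item On the atoms in the cells indexed by $\mathcal I^-$, let $F=\Sigma\circ F\circ\Sigma$.
\end{itemize}
This map sends the square into itself and commutes with $\Sigma$.

\begin{Thm}
The map $F$ has exactly two ergodic acim, which are exchanged by $\Sigma$. Yet every IUP of $F$ with non-empty interior has full measure in the square.
\label{EXAMPLE}
\end{Thm}
The proof is given in Appendix \ref{A-EX}. Thus the general existence and approximation questions of \cite{FS20} have negative answers, whatever face directions are allowed. If the square is surrounded by a frame of additional grid atoms, all mapped onto $Q$, the example becomes an exceptional map in the setting of Theorem \ref{AFFINE}.

\section{Concluding remarks and open questions}\label{S-CONCL}
The one-dimensional description of ergodic components, with finitely many boundary pieces, fails for some maps in the plane. It holds for typical maps in every dimension, and is then stable. For these maps, loss of ergodicity can always be established by exhibiting disjoint trapping regions.

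One case of interest is not covered. We have not proved that almost every map $a\Id+B$ is stable when $1<a\leq1+R/\rho$, and the coupled maps of \cite{FS20} have slopes in this range. Theorem \ref{GENERIC} gives stable symmetric maps arbitrarily close to them, but the weights are not constant, so the perturbations are not affine. It remains open whether stability is typical within the affine family for small slopes, and in particular whether it holds for almost every coupling strength in the expanding regime.

The results concern attractors only. It would be interesting to know whether a generic map also has finitely many chain recurrence classes outside its attractors, and whether the approach extends to piecewise hyperbolic maps.

\appendix

\section{Ergodic properties: proof of Proposition \ref{ERGODIC}}\label{A-ERG}
We use the following consequence of \cite[Lemmas 2.1 and 3.1, Theorem 5.1]{Sa00}, where the transfer operator is shown to be quasi-compact on a space of quasi-H\"older functions.

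\begin{Thm}[Saussol]
Let $T$ be a map into $M$, defined on finitely many disjoint open sets $C\subset M$ whose union has full measure. Assume that each $T|_C$ extends to a $C^2$ diffeomorphism on a neighbourhood of $\overline C$ that expands Euclidean distances by at least $1/\sigma>1$. Assume that each $\partial C$ is covered by finitely many compact $C^1$ hypersurfaces, and that no point lies on more than $Y$ of them, counted over all $C$. There is a constant $c_d$, depending only on $d$, such that the following hold if $\sigma+c_dY\sigma/(1-\sigma)<1$.
\begin{itemize}
\item[(i)] The Ces\`aro averages of the iterates of any density converge in $L^1$ to an invariant density.
\item[(ii)] Every density that is invariant under a power of $T$ is bounded, and is bounded away from zero on some ball.
\item[(iii)] Every ergodic acim has a finite period.
\end{itemize}
\label{SAUSSOL}
\end{Thm}
These conclusions pass from an iterate $F^N$ to $F$.
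\medskip

\noindent{\bf Checking the assumptions for an iterate.} Choose $n$ and $\lambda'<\lambda$ such that $\Theta^{h_n(F)}<(\lambda')^n$. The branches extend to $C^2$ diffeomorphisms that expand by $\lambda'$ on neighbourhoods of the closed atoms. The domains of $F^N$ are the open sets $C_w$ of points with itinerary $w\in\A^N$, and we may take $\sigma=O((\lambda')^{-N})$.

Given $w$, $k<N$ and one of the $J$ hyperplanes, consider the starting points of the paths that follow $w$ and have $x_k$ on that hyperplane. They form a compact subset of a $C^1$ hypersurface, and these subsets cover $\partial C_w$. The paths from a given point branch only at hits, and $\#\A\leq\Theta$, so they have at most $\Theta^{h_N(F)}$ itineraries of length $N$. Hence no point belongs to more than $Y=JN\Theta^{h_N(F)}$ of the compact subsets. The same bound holds for small closed neighbourhoods of them in their hypersurfaces.

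By subadditivity, $\sigma Y\to0$ as $N\to\infty$ along multiples of $n$. So Theorem \ref{SAUSSOL} applies to some iterate.
\medskip

\noindent{\bf Identifying the components.} Let $\psi$ be an invariant density. It is bounded, and bounded below on a ball $W$. Since the Jacobian is bounded, invariance implies that $\psi$ is bounded below on each $F^k(W)$. By (b), it is bounded below on some $\Omega_i$.

By (i), every forward invariant set of positive measure carries an invariant density. The set of points whose orbits never enter $\bigcup_i\Omega_i$ is therefore null, and every ergodic acim is carried by some $\Omega_i$.

Conversely, each $\Omega_i$ carries an invariant density, and all such densities are bounded below on $\Omega_i$. The restriction of one of them to an invariant set is again invariant. Hence $\Omega_i$ carries exactly one acim, which is ergodic. Its period is finite by (iii). \hfill$\Box$

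\section{Construction of the attractors: proof of Proposition \ref{CRITERION}}\label{A-CRIT}
{\bf Trapping neighbourhoods.} Fix $x\in M$ and a small $\delta>0$. Let $W_\delta$ be the set of endpoints of chains from $x$ with at least one step and all errors smaller than $\delta$. Let $K_\delta$ be the closure of $\overline F(W_\delta\cup\{x\})$. Then $W_\delta$ is the open $\delta$-neighbourhood of $K_\delta$, and the $K_\delta$ are nested. So $\Rc(x)=\bigcap_\delta K_\delta$ is compact and non-empty.

The open $\frac\delta2$-neighbourhood $V_\delta$ of $K_\delta$ satisfies $\overline F(\overline{V_\delta})\subset\overline F(W_\delta)\subset K_\delta\subset V_\delta$. Thus $\Rc(x)$ has arbitrarily small neighbourhoods that are trapping regions. By Lemma \ref{GROWTH}, each of them contains a ball of radius $s_\ast$, hence so does $\Rc(x)$.

We have $\Rc(y)\subset\Rc(x)$ whenever $y\in\Rc(x)$. By compactness and Zorn's lemma, every $\Rc(x)$ contains a minimal set of this form, and distinct minimal sets are disjoint. Each contains a ball of radius $s_\ast$, so there are finitely many, say $\Lambda_1,\dots,\Lambda_q$.
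\medskip

\noindent{\bf Uniform capture.} Choose a finite family $\mathcal D$ of balls in $M$ such that every ball of radius $s_\ast$ in $M$ contains one of them. For $D\in\mathcal D$ with centre $x$, choose $i(D)$ such that $\Lambda_{i(D)}\subset\Rc(x)$.

We claim that the following holds for some $n$ and all $D\in\mathcal D$. If $F'\in\E_\lambda$ is within $1/n$ of $F$, then every infinite path of $F'$ that starts within $1/n$ of $\Lambda_{i(D)}$ visits $\Orb^n_{F'}(D)$ by time $n$.

Otherwise, for some $D$, there is a counterexample for every $n$. By (F1), a subsequence of them converges to a path of $F$ that starts in $\Lambda_{i(D)}$. By the capture property, this path has a point in some $F^N(D)$. By (F3), the corresponding points of the counterexamples eventually lie in $(F')^N(D)$, a contradiction.

Choose trapping regions $U_i\supset\Lambda_i$ with disjoint closures, contained in the $1/n$-neighbourhoods of the $\Lambda_i$. For $F'$ close to $F$, they remain trapping regions, Lemma \ref{GROWTH} applies, and
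\begin{equation}
(F')^n(U_{i(D)})\subset\Orb^{2n}_{F'}(D)\quad\text{for all }D\in\mathcal D.
\label{COVER}
\end{equation}

\noindent{\bf Checking (a) and (b).} Every non-empty open set has an iterate that contains a member of $\mathcal D$. Together with \eqref{COVER}, this gives (b).

Fix $i$. By Lemma \ref{GROWTH}, $U_i$ contains a member of $\mathcal D$, and each such member has a positive iterate that again contains one. Since $\mathcal D$ is finite, some member $D\subset U_i$ satisfies $D\subset(F')^p(D)$ with $p\geq1$. Then $\Orb_{F'}(D)$ lies in every term of the decreasing sequence $(F')^k(U_i)$. By \eqref{COVER}, we must have $i(D)=i$, and
\[
(F')^n(U_i)\subset\Orb_{F'}(D)\subset(F')^{n+1}(U_i)\subset(F')^n(U_i).
\]
This gives (a). \hfill$\Box$

\section{Existence of weights: proof of Theorem \ref{GENERIC}}\label{A-GEN}
In this Appendix, $o_\omega$ is the barycentre of $A_\omega$. Two points of $Z$ are {\sl equivalent} if they lie in the same $G$-orbit.

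\begin{Lem}
For all $F\in\E^r_G$ outside a shy set, no path has more than $d$ hits.
\label{TRANSV}
\end{Lem}
\noindent{\sl Proof.} Fix $n$, and let $\mathcal P\subset\mathcal X^r_G$ be the finite-dimensional space of collections of polynomial maps of degree at most $n$. Since $G$ acts freely on the atoms, an element of $\mathcal P$ can be chosen arbitrarily on one atom of each $G$-orbit. So it can take any prescribed value at a point of $Z$ while vanishing at $n$ given points that are not equivalent to it.

Fix $F\in\mathcal X^r_G$ and extend its branches to $C^1$ maps of $\R^d$. It suffices to show that the $\xi\in\mathcal P$ such that $F+\xi\in\E^r_G$ and $h_n(F+\xi)>d$ form a null set.

Consider such a $\xi$, and a path $z_0,\dots,z_{n-1}$ of $F+\xi$ with hits at times $k_0<\dots<k_d$. For a fixed itinerary, the $x_k$ are $C^1$ functions of $(x_0,\xi)$. Their variations satisfy
\[
\dot x_{k+1}=T_k\dot x_k+\dot\xi_{\omega_k}(x_k),
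\]
where the matrices $T_k$ are invertible. There are two cases.

{\sl No hit is equivalent to a later term of the path.} Let $\ell_j=0$ be an affine equation of one of the $J$ hyperplanes through $x_{k_j}$, and let $\Psi(x_0,\xi)=(\ell_j(x_{k_j}))_{j=0}^d$. Given $j$, take a vector $u$ transverse to that hyperplane. Choose $\dot\xi$ equal to $-T_{k_j}u$ at $z_{k_j}$ and to $0$ at the later terms, and then $\dot x_0$ such that $\dot x_{k_j}=u$. We get $\dot\Psi_j\neq0$ and $\dot\Psi_i=0$ for $i>j$. Hence $D\Psi$ is onto.

{\sl Some hit is equivalent to a later term.} Replace the path by a shortest path $z_0,\dots,z_m$, $m\geq1$, that leads from a hit to an equivalent point $z_m=gz_0$. Then $m<n$. The points $z_0,\dots,z_{m-1}$ are pairwise inequivalent, since a loop could otherwise be removed by using the symmetry. Let $\Psi(x_0,\xi)=(\ell(x_0),x_m-gx_0)$, where $\ell=0$ is one of the $J$ hyperplanes through $x_0$. The variation $\dot x_0$ is free, and $\dot x_m$ can be prescribed independently through the value of $\dot\xi$ at $z_{m-1}$. Again $D\Psi$ is onto.

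In both cases, $(x_0,\xi)$ is a regular zero of one of finitely many $C^1$ maps $\Psi:\R^d\times\mathcal P\to\R^{d+1}$. The regular zeros form manifolds of dimension $\dim\mathcal P-1$, whose projections to $\mathcal P$ are null. \hfill$\Box$

\begin{Lem}
If no path of $F$ has more than $d$ hits, then $F$ has a $\lambda$-weight for every $\lambda>1$.
\label{EXISTW}
\end{Lem}
\noindent{\sl Proof.} Choose $L>1$, and then $n$, such that
\[
\frac R{L(\lambda-1)}<\frac\rho2\quad\text{and}\quad\frac{RL^d\lambda^{-n}}{\lambda-1}<\frac\rho2.
\]
Write $z\to z'$ if a path leads from $z$ to $z'$ in at least one and at most $n$ steps. This relation is closed. Let $Z_1$ be the set of hits, and let $Z_{j+1}$ be the set of $z\in Z_1$ such that $z\to z'$ for some $z'\in Z_j$. These sets are compact, and $Z_{d+1}=\emptyset$.

We define continuous functions $\chi_j:Z\to[0,1]$, equal to $1$ on relatively open neighbourhoods $N_j$ of $Z_j$, by descending induction from $N_{d+1}=\emptyset$. Given $N_{j+1}$, the set
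\[
\{z'\in Z\ :\ z\to z'\text{ for some }z\in Z_1\setminus N_{j+1}\}
\]
is compact and disjoint from $Z_j$. Choose $\chi_j$ so that it vanishes on this set and equals $1$ near $Z_j$.

Let $\varphi=\max_{1\leq j\leq d}L^j\chi_j$. Then $\varphi\leq L^d$ everywhere and $\varphi\geq1$ on $Z_1$. Suppose that $z\in Z_1$ and $z\to z'$. If $\chi_j(z')>0$, then $z\in N_{j+1}$, so that $j<d$ and $\varphi(z)\geq L^{j+1}$. Hence $\varphi(z')\leq\varphi(z)/L$. For a path that starts with a hit, it follows that
\[
R\sum_{k\geq1}\lambda^{-k}\varphi(z_k)\leq\frac{R\,\varphi(z_0)}{L(\lambda-1)}+\frac{RL^d\lambda^{-n}}{\lambda-1}<\rho\,\varphi(z_0),
\]
which is \eqref{WEIGHT}. \hfill$\Box$
\medskip

\noindent{\bf Proof of Theorem \ref{GENERIC}.} Let $F^0\in\E^r_G$ lie outside the shy set of Lemma \ref{TRANSV}, and let $\lambda>1$ be smaller than its expansion rate. Lemma \ref{EXISTW} provides a $\lambda$-weight. Its average $\varphi$ over $G$ is again one. The continuous collection $\varphi(x,\omega)Df^0_\omega(x)(x-o_\omega)$ commutes with $G$. Approximating it by polynomials and averaging over $G$, we obtain a polynomial $\beta\in\mathcal X^r_G$ that satisfies \eqref{BETA}.

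Let $\V$ be an open neighbourhood of $F^0$ in $\E^r_G$ given by Lemma \ref{CONNECT}. Every line parallel to $\beta$ meets $\V$ in a countable union of unfoldings. By Theorem \ref{UNFOLD}, it meets the non-stable maps of $\V$ in a set of dimension zero. These maps form a relatively closed subset of $\V$, which is therefore shy.

The space $\mathcal X^r_G$ is separable and metrizable, so countably many of the sets $\V$ cover all the maps $F^0$ considered. Hence the stable maps are prevalent, and in particular dense. They form an open set because stability is $C^1$-open. \hfill$\Box$

\section{Analysis of the example: proof of Theorem \ref{EXAMPLE}}\label{A-EX}
Write $y>x$ if both coordinates of $y$ exceed those of $x$. Consider the open sets
\[
M^+=\{y\in(0,1)^2\ :\ y>x\text{ for some }x\in\Gamma\}\quad\text{and}\quad M^-=\Sigma(M^+).
\]

\noindent{\bf The sets $M^\pm$ are invariant and partition the square mod 0.} Of two distinct elements of $\mathcal I$, each exceeds the other in one coordinate. By considering the first digit at which they differ, we see that no two points of $\Gamma$ satisfy $x'>x$. So $M^+\cap M^-=\emptyset$.

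The set $\Gamma$ contains $(0,1)$ and $(1,0)$, hence also $\frac16(1,4)$, $\frac16(2,3)$ and $\frac16(5,1)$. So the cells indexed by $\mathcal I^\pm$ lie in $M^\pm$.

Let $e\in\mathcal I$ and $y\in C_e$. If $y>x$ with $x\in\Gamma$, then the first digit of $x$ must be $e$. Therefore
\begin{equation}
C_e\cap M^\pm=\tfrac16(e+M^\pm)\quad\text{for all }e\in\mathcal I.
\label{SELF}
\end{equation}
The measure of the complement of $M^+\cup M^-$ thus equals $\frac4{36}$ times itself, and so it is zero. Finally, $Q$ and $Q_v$ lie in $M^+$. Together with \eqref{SELF} and the symmetry, this gives $F(M^\pm)\subset M^\pm$.
\medskip

\noindent{\bf Every non-empty open $W\subset M^+$ satisfies $\Orb_F(W)=M^+$ mod 0.} A square with sides parallel to the axes and of length $s\leq\frac19$ contains such a square of side $s/2$ that lies in an atom. The image of the latter has side $3s$. So some iterate of $W$ contains a square of side larger than $\frac19$, hence an atom $A\subset M^+$.

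If $A$ lies in a cell indexed by $\mathcal I$, then $F(A)\subset M^+$ contains a whole cell, which is indexed by $\mathcal I^+$ because of \eqref{SELF}. In every case, some iterate of $W$ contains an atom in a cell indexed by $\mathcal I^+$. The next iterate contains $Q$ or $Q_v$. Since $F(Q)\supset Q_v$, some iterate of $W$ contains $Q_v$.

Let $e_1,e_2,\dots$ be the digits of $v$, let $v_n\in\Gamma$ have digits $e_{n+1},e_{n+2},\dots$, and let $K_n=\{y\in(0,1)^2:y>v_n\}$. We have $Q_v\supset K_0\cap C_{e_1}$ and $F(K_n\cap C_{e_{n+1}})=K_{n+1}$ mod 0. Hence $\Orb_F(W)$ contains every $K_n$ with $n\geq1$, mod 0. The $v_n$ are dense in $\Gamma$, so the union of these sets is $M^+$.
\medskip

\noindent{\bf Ergodic components.} The domains of $F^N$ are disjoint rectangles with sides parallel to the axes. So Theorem \ref{SAUSSOL} applies for large $N$, with $Y=8$ and $\sigma=6^{-N}$. By the previous step and the symmetry, every invariant density is positive almost everywhere on $M^+$ or on $M^-$. As in Appendix \ref{A-ERG}, each of these two sets carries exactly one acim, which is ergodic. The symmetry exchanges them.
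\medskip

\noindent{\bf Absence of non-trivial IUP.} The interior of an IUP is forward invariant. If it is not empty, it therefore equals $M^+$, $M^-$ or $M$, mod 0. By symmetry, it remains to show that $M^+$ is not a finite union of polygons mod 0.

Suppose that it is. Every neighbourhood of a point of $\Gamma\cap(0,1)^2$ meets both $M^+$ and $M^-$, so such a point lies on an edge of one of the polygons. Hence finitely many lines cover $\Gamma$. By Baire's theorem, one line contains a non-empty relatively open subset of $\Gamma$, and thus a homothetic copy of $\Gamma$. This is impossible, because $(0,1)$, $(1,0)$ and $\frac16(1,4)$ are not collinear. \hfill$\Box$

\begin{thebibliography}{99}
\bibitem{BC04} C.~Bonatti and S.~Crovisier, {\sl R\'ecurrence et g\'en\'ericit\'e}, Invent.\ Math.\ {\bf 158} (2004).
\bibitem{B97} J.~Buzzi, {\sl Intrinsic ergodicity of affine maps in $[0,1]^d$}, Monatsh.\ Math.\ {\bf 124} (1997).
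\bibitem{B01} J.~Buzzi, {\sl No or infinitely many a.c.i.p.\ for piecewise expanding $C^r$ maps in higher dimensions}, Commun.\ Math.\ Phys.\ {\bf 222} (2001).
\bibitem{Co78} C.~Conley, {\sl Isolated invariant sets and the Morse index}, CBMS Regional Conf.\ Ser.\ Math.\ {\bf 38}, AMS (1978).
\bibitem{C02} W.~Cowieson, {\sl Absolutely continuous invariant measures for most piecewise smooth expanding maps}, Ergodic Theory Dynam.\ Systems {\bf 22} (2002).
\bibitem{DLDG} G.~Del Magno, J.~Lopes Dias, P.~Duarte and J.P.~Gaiv\~ao, {\sl On the attractor of piecewise expanding maps of the interval}, arXiv:1711.06554.
\bibitem{F14} B.~Fernandez, {\sl Breaking of ergodicity in expanding systems of globally coupled piecewise affine circle maps}, J.\ Stat.\ Phys.\ {\bf 154} (2014).
\bibitem{F20} B.~Fernandez, {\sl Computer-assisted proof of loss of ergodicity by symmetry breaking in expanding coupled maps}, Ann.\ Henri Poincar\'e {\bf 21} (2020); arXiv:1903.04941.
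\bibitem{FS20} B.~Fernandez and F.M.~S\'elley, {\sl Conditioning problems for invariant sets of expanding piecewise affine mappings: Application to loss of ergodicity in globally coupled maps}, arXiv:2008.04566.
\bibitem{FV22} B.~Fernandez and E.~Vernier, {\sl Symmetry-breaking-induced loss of ergodicity in maps of the simplex with inversion symmetry}, arXiv:2211.11078.
\bibitem{GP24} J.P.~Gaiv\~ao and B.~Pires, {\sl Multi-dimensional piecewise contractions are asymptotically periodic}, arXiv:2405.08444.
\bibitem{GS22} S.~Gan and Y.~Shi, {\sl $C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle}, Adv.\ Math.\ {\bf 407} (2022).
\bibitem{HSY92} B.~Hunt, T.~Sauer and J.A.~Yorke, {\sl Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull.\ Amer.\ Math.\ Soc.\ {\bf 27} (1992).
\bibitem{JL24} S.~Jain and C.~Liverani, {\sl Piecewise contractions}, arXiv:2404.02371.
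\bibitem{K78} G.~Keller, {\sl Piecewise monotonic transformations and exactness}, S\'eminaire de Probabilit\'es, Univ.\ Rennes (1978).
\bibitem{LY78} T.-Y.~Li and J.A.~Yorke, {\sl Ergodic transformations from an interval into itself}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 235} (1978).
\bibitem{Sa00} B.~Saussol, {\sl Absolutely continuous invariant measures for multidimensional expanding maps}, Israel J.\ Math.\ {\bf 116} (2000).
\bibitem{S18} F.M.~S\'elley, {\sl Symmetry breaking in a globally coupled map of four sites}, Discrete Contin.\ Dyn.\ Syst.\ {\bf 38} (2018).
\bibitem{SB16} F.M.~S\'elley and P.~B\'alint, {\sl Mean-field coupling of identical expanding circle maps}, J.\ Stat.\ Phys.\ {\bf 164} (2016).
\bibitem{T00} M.~Tsujii, {\sl Piecewise expanding maps on the plane with singular ergodic properties}, Ergodic Theory Dynam.\ Systems {\bf 20} (2000).
\bibitem{T01} M.~Tsujii, {\sl Absolutely continuous invariant measures for expanding piecewise linear maps}, Invent.\ Math.\ {\bf 143} (2001).
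\end{thebibliography}

\end{document}
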